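\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\nt}[1]{\tilde{\chi}^0_{#1}}
\newcommand{\ch}[1]{\tilde{\chi}^\pm_{#1}}
\newcommand{\MC}{{\cal M}_C}
\newcommand{\MN}{{\cal M}_N}

\begin{document}

\title{HEAVY CHARGINOS AND NEUTRALINOS FROM LHC AND LC ANALYSES\\
WITHOUT SUSY COUPLING RELATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing predictions of the heavy charginos and neutralinos from Linear
Collider data on the light states rely on the Susy relation between gauge and
Yukawa couplings. We show that at tree level this relation is not needed. With
all gaugino Yukawa couplings and all CP phases free, the masses and couplings of
$\nt1$, $\nt2$ and $\ch1$ give the ten parameters of the sector, and hence the
heavy masses, in closed form. Apart from explicit degenerate cases there are at
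most two solutions, and only one if CP is conserved. In the CP-conserving case a
heavy neutralino mass from the LHC gives a second, numerically stable formula
for $\mu$. Finally, the $W$ and $Z$ couplings of the light states determine the
heavy chargino mass without any slepton data and for any number of singlet
fermions. They also determine a five-neutralino spectrum, such as that of the
NMSSM, if the singlet components of $\nt1$ and $\nt2$ are linearly independent.
\end{abstract}

\section{Introduction}

If Supersymmetry (Susy) is discovered, the first precise measurements may cover
only the bottom of its spectrum, and the rest will have to be inferred. The case
study~\cite{source}, based on~\cite{DKMNP}, showed how a Linear Collider (LC)
and the LHC can share this task. The LC measures $\nt1$, $\nt2$ and $\ch1$. A
fit in the CP-conserving Minimal Supersymmetric Standard Model (MSSM) then
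yields $M_1$, $M_2$, $\mu$, $\tan\beta$ and predicts the three heavy masses to
about 8~GeV. The prediction identifies a dilepton edge at the LHC, and this edge
reduces the error on $\mu$ from 8.9 to 2.1~GeV.

Analytic inversions of the MSSM mass matrices were developed
in~\cite{KM,Choi,CKMZ}. The Addendum to~\cite{CKMZ} treats CP phases when only
the light states are accessible. Later work included one-loop
corrections~\cite{Bharucha} and light higgsinos~\cite{Baer}, and used MSSM fits
to look for the singlino of the next-to-minimal model (NMSSM)~\cite{NMSSM}.

All these analyses tie the gaugino Yukawa couplings to the gauge couplings,
either exactly or up to corrections computed within the MSSM. This relation is
itself one of the main things to be tested. Heavy scalars violate it by terms
that grow with the logarithm of their masses~\cite{oblique}, and in split
Susy~\cite{split} the violation can reach 10--20\%~\cite{Kilian}. The closest
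earlier studies that leave the gaugino--higgsino couplings free
are~\cite{FPMT,Kilian}. They measure these couplings in scenarios where the
heavy states are produced too, so they do not predict those states.

Here we make the prediction from the light states without the relation:
\begin{itemize}
\item[A.] With light sleptons, LC data give all ten parameters of the general
bino--wino--higgsino system in closed form. The MSSM has six, and the fit
of~\cite{source} has four.
\item[B.] If CP is conserved, one heavy mass from the LHC gives $\mu$ through an
exact formula that is much less sensitive to the mixing elements.
\item[C.] Without sleptons, gauge couplings alone give $m_{\ch2}$ for any number
of singlets. For up to two singlets they can give all neutralino masses.
\end{itemize}
The gain lies in the weaker assumptions. It requires more detailed coupling
measurements than total rates. We have made no experimental simulation and do
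not claim errors smaller than those of~\cite{source}. As there, we work at tree
level. For comparison we use the same reference point SPS1a~\cite{SPS}, although
LHC searches have since excluded it. The derivations do not depend on this
choice.

\section{Susy input from the LHC}

The LHC enters our analysis in two ways. First, the decay
$\nt4\to\tilde\ell\ell\to\nt1\ell\ell$ has a dilepton edge at
\begin{equation}
(m_{\ell\ell}^{\max})^2=
(m_{\nt4}^2-m_{\tilde\ell}^2)(m_{\tilde\ell}^2-m_{\nt1}^2)/m_{\tilde\ell}^2 .
\end{equation}
With the light masses from the LC this gives $\delta m_{\nt4}=2.23$~GeV at
SPS1a~\cite{DKMNP}. The measurement is kinematic and uses no coupling relation.
Such a relation enters only through the LC prediction that tells which particle
causes the edge.

Second, the Drell--Yan process $pp\to W^*\to\ch1\nt{i}$ depends on the $W$
couplings of the light states. Pair production at the LC does not involve these
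couplings, which appear there only in decays. We show in Section~\ref{sec:gauge}
that without sleptons they cannot in general be omitted.

\section{Susy analysis at the LC}

We consider a wino triplet, two higgsino doublets and a bino, with electroweak
symmetry broken by Higgs doublets. Their most general renormalisable mass
matrices are
\begin{equation}
\MC=\begin{pmatrix}M_2&\sqrt2a_u\\ \sqrt2a_d&\mu\end{pmatrix},\qquad
\MN=\begin{pmatrix}
M_1&0&-a_d'&a_u'\\ 0&M_2&a_d&-a_u\\ -a_d'&a_d&0&-\mu\\ a_u'&-a_u&-\mu&0
\end{pmatrix},
\label{mat}
\end{equation}
with $\MN$ in the basis $(\tilde B,\tilde W^3,\tilde H_d^0,\tilde H_u^0)$. The
MSSM has $a_u=m_W\sin\beta$, $a_d=m_W\cos\beta$ and
$a'_{u,d}=a_{u,d}\tan\theta_W$. We let all seven entries be arbitrary complex
numbers. Four field phases can be removed, which leaves ten real parameters. The
zeros of $\MN$, and the appearance of the same $M_2,\mu,a_u,a_d$ in both
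matrices, follow from gauge invariance alone.

The light states are described by orthonormal vectors $n_i=(b_i,w_i,d_i,u_i)$,
$i=1,2$, and unit vectors $x,y$:
\begin{equation}
\MN n_i=m_i\bar n_i,\qquad \MC x=m_c\bar y,\qquad \MC^Ty=m_c\bar x .
\label{eig}
\end{equation}
A bar denotes complex conjugation. The masses $m_1,m_2,m_c$ are non-zero and may
carry a sign, so CP conservation means that all quantities can be chosen real.
The chargino mixing angles are defined by $|y_1|=c_L=\cos\Phi_L$ and
$|x_1|=c_R=\cos\Phi_R$, with sines $s_L,s_R$.

We regard $b=(b_1,b_2)^T$, and likewise $w,d,u$, as vectors in $\mathbb C^2$.
For such vectors we write
\begin{equation}
[f,g]=f_1g_2-f_2g_1,\qquad f^\sharp=(m_1\bar f_1,\;m_2\bar f_2)^T .
\end{equation}
Orthonormality and the neutralino couplings to the $Z$ boson are then expressed
by two $2\times2$ matrices,
\begin{equation}
bb^\dagger+ww^\dagger+dd^\dagger+uu^\dagger=1,\qquad Z=dd^\dagger-uu^\dagger .
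\label{unit}
\end{equation}

The lepton--slepton--gaugino couplings $\lambda_W,\lambda_B,\lambda_R$ are also
free and non-zero. Their Susy values are $g/\sqrt2$, $-g'/\sqrt2$ and
$\sqrt2g'$. We neglect the electron mass and slepton flavour mixing. The
couplings of $\tilde e_R$, $\tilde e_L$ and $\tilde\nu_e$ to the light
neutralinos are
\begin{equation}
\rho=\lambda_Rb,\qquad \ell=\lambda_Bb-\lambda_Ww,\qquad
\nu=\lambda_Bb+\lambda_Ww .
\end{equation}
The $\tilde\nu_e e\ch1$ coupling has modulus $\sqrt2|\lambda_W|c_R$.

\subsection{Strategy for the parameter determination}

The amplitudes for $e^+e^-\to\tilde\chi_1^+\tilde\chi_1^-$, $\nt1\nt2$ and
$\nt2\nt2$ are sums of $s$-channel poles and $t$- or $u$-channel slepton
poles~\cite{Choi,CKMZ}. These differ in their dependence on energy, angle and
beam polarisation. We take the masses and the pole residues as input, together
with two sneutrino decays:
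\begin{itemize}
\item[(i)] $m_1$, $m_2$, $m_c$;
\item[(ii)] $c_L$, $c_R$ and $|\lambda_W|$, from chargino production;
\item[(iii)] $Z_{i2}$, $\rho_i\bar\rho_2$ and $\ell_i\bar\ell_2$ for $i=1,2$,
from neutralino production;
\item[(iv)] $|\nu_1|$ and $|\nu_2|$, from the rates of
$\tilde\nu_e\to\nu\nt{i}$ relative to $\tilde\nu_e\to e\ch1$.
\end{itemize}
The invisible channel $\nt1\nt1$ is not used. Conjugating all inputs conjugates
the solution and leaves the masses unchanged. The use of the sneutrino vertex to
separate bino and wino components was suggested in~\cite{CKMZ}.

Define
\begin{equation}
\Delta=[b,u][w,d]+[b,d][w,u].
\end{equation}
We call a model \emph{regular} if $c_R$, $b_1$, $b_2$, $\ell_2$, $d_2$, $u_2$,
$[b,d]$, $[b,u]$, $[b,w]$ and $\Delta$ are all non-zero. The reconstruction of a
regular model has three steps.

\paragraph{Step 1: the wino components.}
The phases of the two slepton multiplets, the bino and the wino can be chosen
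such that $\rho_2,\ell_2,\lambda_R,\lambda_W>0$. The vectors $\rho$ and $\ell$
are then known from (iii). With the unknowns $t=\lambda_R^{-2}>0$ and
$\tau=\lambda_B/\lambda_R\in\mathbb C$ we have
\begin{equation}
b=\sqrt t\,\rho,\qquad w=(\tau\rho-\ell)/\lambda_W,\qquad \nu=2\tau\rho-\ell .
\end{equation}
Each $|\nu_i|$ confines $\tau$ to a circle with centre $\ell_i/(2\rho_i)$. The
two centres differ, because $[\rho,\ell]=-\lambda_R\lambda_W[b,w]\ne0$. Hence
there are at most two values of $\tau$, mirror images of each other in the line
through the centres. If CP is conserved, the centres and the true $\tau$ are
real, so the two values coincide.

\paragraph{Step 2: the bino and higgsino components.}
Fix $\tau$ and put $G(t)=1-ww^\dagger-t\rho\rho^\dagger$. By (\ref{unit}),
$2dd^\dagger=G+Z$ and $2uu^\dagger=G-Z$. Using the two higgsino phases to make
$d_2,u_2>0$ we obtain
\begin{equation}
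2d_2^2=G_{22}+Z_{22},\quad 2u_2^2=G_{22}-Z_{22},\quad
d_1=\frac{G_{12}+Z_{12}}{2d_2},\quad u_1=\frac{G_{12}-Z_{12}}{2u_2}.
\end{equation}
The remaining condition $|d_1|^2+|u_1|^2=G_{11}$ reads
\begin{equation}
G_{22}\,(\det G-|Z_{12}|^2)=
Z_{22}\,\big(G_{11}Z_{22}-2\,{\rm Re}\,(G_{12}\bar Z_{12})\big).
\label{quad}
\end{equation}
Since $\det G$ is linear in $t$, this is a quadratic equation.

Only one root has $G_{22}>|Z_{22}|$. To see this, compare the regular solution
with any other solution $t',d',u'$ for the same $w$, $Z_{12}$ and $Z_{22}$. Put
$\delta=t'-t$, $\epsilon=Z_{11}'-Z_{11}$ and $E={\rm diag}(1,0)$. Then
\begin{equation}
2d'd'^\dagger=2dd^\dagger-\delta\rho\rho^\dagger+\epsilon E,\qquad
2u'u'^\dagger=2uu^\dagger-\delta\rho\rho^\dagger-\epsilon E .
\end{equation}
The left-hand sides are positive semidefinite and have rank at most one.
\begin{itemize}
\item If $\delta>0$, take the equation in which the coefficient of $E$ is
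$\le0$, say the first. A vector $v\ne0$ with $v^\dagger d=0$ has
$v^\dagger\rho\ne0$, since $[b,d]\neq0$. The right-hand side is negative on $v$,
which is impossible. The second equation is treated in the same way, using
$[b,u]\ne0$.
\item If $\delta<0$, take the equation in which the coefficient of $E$ is
$\ge0$. Its right-hand side has rank two, because $\rho$ is parallel to neither
$d$ nor $u$.
\item If $\delta=0$ and $\epsilon\ne0$, the equation with a positive coefficient
of $E$ has a right-hand side of rank two, because $d_2u_2\ne0$.
\end{itemize}
Hence $\delta=\epsilon=0$. Both light eigenvectors are now known.

\paragraph{Step 3: the mass matrix.}
We use the zeros of $\MN$ to fix the unknown masses, an idea familiar from
neutrino mass textures~\cite{texture}. The four rows of (\ref{eig}) are
\begin{align}
M_1b-a_d'd+a_u'u&=b^\sharp, & M_2w+a_dd-a_uu&=w^\sharp,\label{rows1}\\
-a_d'b+a_dw-\mu u&=d^\sharp, & a_u'b-a_uw-\mu d&=u^\sharp.\label{rows2}
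\end{align}
As $[b,w]\ne0$, each row is equivalent to its brackets with $b$ and with $w$.
The four brackets of (\ref{rows2}) give
\begin{align}
a_d&=\frac{[b,d^\sharp]+\mu[b,u]}{[b,w]},&
a_u&=-\frac{[b,u^\sharp]+\mu[b,d]}{[b,w]},\nonumber\\
a_d'&=\frac{[w,d^\sharp]+\mu[w,u]}{[b,w]},&
a_u'&=-\frac{[w,u^\sharp]+\mu[w,d]}{[b,w]}.
\label{yuk}
\end{align}
The bracket of the wino row with $b$, and that of the bino row with $w$, give
\begin{equation}
M_2=\frac{[b,w^\sharp]-a_d[b,d]+a_u[b,u]}{[b,w]},\qquad
M_1=\frac{-[w,b^\sharp]-a_d'[w,d]+a_u'[w,u]}{[b,w]}.
\label{gaug}
\end{equation}
The bracket of the wino row with $w$ is $a_d[w,d]-a_u[w,u]=[w,w^\sharp]$.
Inserting (\ref{yuk}) we find
\begin{equation}
\boxed{\;\mu=\frac{[b,w][w,w^\sharp]-[b,d^\sharp][w,d]-[b,u^\sharp][w,u]}
{[b,u][w,d]+[b,d][w,u]}\;}
\label{mu}
\end{equation}

The eighth bracket holds automatically. Indeed, let $r_i=\MN n_i-m_i\bar n_i$.
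Symmetry of $\MN$ and orthogonality give $n_1^Tr_2=n_2^Tr_1$. Only the bino
components of the $r_i$ can still be non-zero, and this identity says that their
bracket with $b$ vanishes. Thus every orthonormal pair with $[b,w]\Delta\neq0$
solves (\ref{eig}) for exactly one matrix of the form (\ref{mat}).

The condition $[b,w]\Delta\ne0$ is also necessary. If it fails, there is a
matrix $\delta{\cal M}\ne0$ of the form (\ref{mat}) that annihilates $n_1$ and
$n_2$:
\begin{itemize}
\item If $[b,w]\ne0$ and $\Delta=0$, set $\mu=1$ in (\ref{yuk}) and (\ref{gaug})
and drop all terms containing $\sharp$.
\item If $[b,w]=0$, choose $v=(v_1,v_2,0,0)^T\ne0$ with $v^Tn_i=0$. In the
two-dimensional space of vectors $v'$ with $v'^Tn_i=0$, choose $v'\ne0$ with
$v_1v_2'+v_2v_1'=0$. Take $\delta{\cal M}=vv'^T+v'v^T$.
\end{itemize}
Adding a multiple of $\delta{\cal M}$ leaves the two neutralino eigenstates
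unchanged. It changes ${\rm tr}\,\MN^\dagger\MN$, and therefore the heavy
masses.

\subsection{Results}

The three steps prove the following statement.

\medskip\noindent
{\bf Result A.} \emph{Up to field phases, at most two regular models share the
input (i)--(iv). If the input comes from a CP-conserving regular model, no other
model, real or complex, reproduces it. The parameters are given by
(\ref{yuk})--(\ref{mu}), and the heavy masses by}
\begin{align}
m_{\ch2}&=|M_2\mu-2a_ua_d|/|m_c|,\nonumber\\
m_{\nt3}^2+m_{\nt4}^2&=|M_1|^2+|M_2|^2
+2\big(|\mu|^2+|a_u|^2+|a_d|^2+|a_u'|^2+|a_d'|^2\big)-m_1^2-m_2^2,\label{heavy}\\
m_{\nt3}m_{\nt4}&=\big|(a_ua_d'-a_da_u')^2-\mu^2M_1M_2
+2\mu(M_1a_ua_d+M_2a_u'a_d')\big|/|m_1m_2| .\nonumber
\end{align}
These are the determinant of $\MC$, the trace of $\MN^\dagger\MN$ and the
determinant of $\MN$.

\medskip
No mass formula contains $m_W$, $m_Z$ or $\tan\beta$. The Susy relations
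$|a_u|^2+|a_d|^2=m_W^2$ and $|a'_{u,d}/a_{u,d}|=\tan\theta_W$ can therefore be
tested with the light states. In addition, the reconstructed $\MC$ has to
reproduce $m_c$, $\Phi_L$ and $\Phi_R$. These are three checks of the field
content, and they must be passed by any solution of Step~1.

Table~\ref{tab} lists the light eigenvectors for $M_1=99.13$~GeV,
$M_2=192.7$~GeV, $\mu=352.4$~GeV and $\tan\beta=10$, with $m_W=80.40$~GeV and
$m_Z=91.19$~GeV. This point is regular. The three terms in the numerator of
(\ref{mu}) are $-3.984$, $-6.185$ and $-1.176$~GeV, and $\Delta=-0.03220$. The
formulae return the input parameters and
\begin{equation}
m_{\ch2}=378.5~{\rm GeV},\qquad m_{\nt3}=358.8~{\rm GeV},\qquad
m_{\nt4}=377.9~{\rm GeV},
\end{equation}
in agreement with the spectrum in~\cite{source}.

\begin{table}[t]
\caption{Light neutralinos at SPS1a, with field signs such that $a_{u,d}$,
$a'_{u,d}$ and $\mu$ are positive. The brackets are $[b,w]=0.9329$,
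$[b,d]=-0.2929$, $[b,u]=0.1645$, $[w,d]=-0.1225$ and $[w,u]=0.0411$.\label{tab}}
\begin{center}
\begin{tabular}{|c|c|rrrr|}\hline
 & $m_i$ [GeV] & $b_i$ & $w_i$ & $d_i$ & $u_i$\\ \hline
$\nt1$ & 96.171 & 0.986045 & $-0.056485$ & 0.147205 & $-0.053435$\\
$\nt2$ & 176.595 & 0.104608 & 0.940148 & $-0.281460$ & 0.161117\\ \hline
\end{tabular}
\end{center}
\end{table}

The sneutrino decays (iv) can be dropped if one assumes CP conservation and the
hypercharge ratio $|\lambda_B/\lambda_R|=1/2$. Then $\tau=\pm1/2$. At SPS1a the
wrong sign replaces $w$ by $w+2b\tan\theta_W$. The squared norm of this vector
is 2.1, which contradicts (\ref{unit}). In this case the three production
channels of~\cite{source} suffice, with all four couplings $a_{u,d},a'_{u,d}$
still free.

To see how much the usual prediction depends on the Susy relation, choose phases
such that $x=(c_R,s_R)^T$ and $y=(c_L,s_L)^T$. By (\ref{eig}),
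$\MC=m_c\,yx^T+\hat m\,y_\perp x_\perp^T$, where $x_\perp=(-s_R,c_R)^T$,
$y_\perp=(-s_L,c_L)^T$ and $|\hat m|=m_{\ch2}$. With $A=c_Ls_R$ and $A'=c_Rs_L$
this reads
\begin{align}
M_2&=m_cc_Lc_R+\hat m s_Ls_R,& \sqrt2a_u&=m_cA-\hat mA',\nonumber\\
\mu&=m_cs_Ls_R+\hat m c_Lc_R,& \sqrt2a_d&=m_cA'-\hat mA .
\label{char}
\end{align}
The MSSM strategy fixes $\hat m$ by imposing $a_u^2+a_d^2=m_W^2$~\cite{Choi}.
Suppose instead that $a_u^2+a_d^2=\kappa^2m_W^2$. At fixed $m_c,\Phi_L,\Phi_R$
and $\kappa=1$,
\begin{equation}
\frac{\partial\hat m}{\partial\kappa}
=\frac{2m_W^2}{\hat m(A^2+A'^2)-2m_cAA'}=272~{\rm GeV}
\end{equation}
at SPS1a. A 3\% change of the couplings thus moves $m_{\ch2}$ by as much as the
error of 7.8~GeV quoted in~\cite{source}. Result~A has no such bias. The price
is that $\Delta$ is small, so the relative errors of the small mixing elements
pass directly into $\mu$. This is where the LHC helps.

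\section{Combined LHC/LC analyses}

\subsection{Feeding back a heavy neutralino mass}

In this subsection CP is conserved. For real $z$ and $f,g\in\{d,u\}$ define
$S_{fg}=\sum_{i=1,2}(z-m_i)f_ig_i$.

\medskip\noindent
{\bf Result B.} \emph{If $z$ is the signed mass of either heavy neutralino, then
for arbitrary Yukawa couplings}
\begin{equation}
\mu=S_{du}\pm\sqrt{(z-S_{dd})(z-S_{uu})}\, .
\label{feed}
\end{equation}

\noindent\emph{Derivation.} Let $n_3,n_4$ be the real eigenvectors of the heavy
states. The spectral decomposition gives
\begin{equation}
\MN-z\,1+\sum_{i=1,2}(z-m_i)n_in_i^T=\sum_{k=3,4}(m_k-z)n_kn_k^T .
\end{equation}
For $z=m_3$ or $z=m_4$ the right-hand side has rank at most one. The higgsino
block of the left-hand side has diagonal entries $S_{dd}-z$ and $S_{uu}-z$, and
off-diagonal entry $S_{du}-\mu$. Its determinant vanishes, which is
(\ref{feed}).

\medskip
The other six parameters follow from (\ref{yuk}) and (\ref{gaug}), with no
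division by $\Delta$. The LC value (\ref{mu}) selects the sign of the root. As
in~\cite{source}, the edge is assigned to the heavy state with the larger wino
component, which fixes the sign of $z$. Agreement between (\ref{mu}) and
(\ref{feed}) is a further check.

At SPS1a, $z=377.87$~GeV gives $S_{du}=-11.34$, $S_{dd}=22.05$ and
$S_{uu}=6.03$~GeV, and hence $\mu=352.4$~GeV. The other sign choices would give
$-375$, $371$ and $-313$~GeV. Suppose the LC determines each of the three sums
to a relative accuracy $\varepsilon$. Differentiating (\ref{feed}) gives, to
first order,
\begin{equation}
|\delta\mu|\le0.88\,|\delta z|+\varepsilon\times26~{\rm GeV}.
\end{equation}
The edge error of 2.23~GeV contributes 2.0~GeV. An accuracy of $\varepsilon=5\%$
would add at most 1.3~GeV. This is close to the 2.1~GeV obtained
in~\cite{source} with all Susy relations imposed. The value of $\varepsilon$
that can be reached has to come from an experimental study.

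The heavy chargino mass follows from (\ref{char}) as
$\hat m=(\mu-m_cs_Ls_R)/(c_Lc_R)$. For $\mu=352.4$~GeV, the ranges
$\cos2\Phi_L\in[0.62,0.72]$ and $\cos2\Phi_R\in[0.87,0.91]$ of~\cite{DKMNP} give
$373~{\rm GeV}<m_{\ch2}<383$~GeV.

\subsection{Heavy sleptons and additional singlets}\label{sec:gauge}

We now drop the sleptons and replace the bino by any number $n_S$ of gauge
singlets. In (\ref{mat}), $M_1$ becomes an arbitrary symmetric $n_S\times n_S$
matrix, while $a_u'$, $a_d'$ and $b_i$ become vectors in $\mathbb C^{n_S}$.
Split Susy has $n_S=1$ and the NMSSM has $n_S=2$. The key point is that neither
$\MC$ nor the wino row in (\ref{rows1}) contains the singlet parameters.

The two chiral $W\ch1\nt{i}$ couplings are, up to conjugation~\cite{HK},
\begin{equation}
R=\bar x_1w-\bar x_2u/\sqrt2,\qquad L=\bar y_1w+\bar y_2d/\sqrt2 .
\end{equation}
The input is now $m_1,m_2,m_c$, $\Phi_L,\Phi_R$, the full matrix $Z$, and the
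pair $(L,R)$. The pair is defined only up to the chargino rephasing
$(L,R)\to(e^{i\varphi}L,e^{-i\varphi}R)$. We use the phases of the wino, the two
higgsinos and the chargino to make $x$ and $y$ positive, as in (\ref{char}).
Then $L=e^{i\varphi}L^0$ and $R=e^{-i\varphi}R^0$, where $L^0,R^0$ are given and
$\varphi$ is unknown. Put $c=c_Lc_R$ and $D=A'^2-A^2=c_R^2-c_L^2$. We assume
\begin{equation}
c\,s_Ls_R\ne0,\qquad D\ne0,\qquad \det Z\ne0,\qquad L^\dagger Z^{-1}R\ne0 .
\label{reg1}
\end{equation}

\paragraph{Step 1: the phase $\varphi$.}
Define $p=Au+A'd$ and $q=A'u+Ad$. The wino components cancel in
\begin{equation}
p=\sqrt2\,(c_RL-c_LR).
\end{equation}
Let $K$ be the matrix with columns $d$ and $u$. Then
$Z=K\,{\rm diag}(1,-1)K^\dagger$ and $p=K(A',A)^T$, so that
$p^\dagger Z^{-1}p=D$. Explicitly,
\begin{equation}
4c\,{\rm Re}\big(e^{-2i\varphi}L^{0\dagger}Z^{-1}R^0\big)
=2c_R^2L^{0\dagger}Z^{-1}L^0+2c_L^2R^{0\dagger}Z^{-1}R^0-D .
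\end{equation}
This allows at most two values of $e^{2i\varphi}$. The shift
$\varphi\to\varphi+\pi$ only reverses the sign of both eigenvectors. If the
input comes from a real model, the equation reads $\cos2\varphi=1$ and the value
is unique.

\paragraph{Step 2: the non-singlet components.}
Expanding $p$ and $q$ shows that $qq^\dagger=pp^\dagger-DZ$. Hence
$q=\zeta q^0$, with $q^0$ known and $|\zeta|=1$. Solving the linear relations
gives
\begin{gather}
u=\frac{A'q-Ap}{D},\qquad d=\frac{A'p-Aq}{D},\qquad w=\omega+\zeta\xi,\nonumber\\
\omega=\frac{c_Rs_L^2R-c_Ls_R^2L}{D},\qquad \xi=\frac{s_Ls_R}{\sqrt2D}\,q^0 .
\label{comp}
\end{gather}

\paragraph{Step 3: the heavy chargino.}
Inserting (\ref{char}) into the wino row gives
\begin{equation}
m_c\Big(cw+\frac{A'd-Au}{\sqrt2}\Big)
+\hat m\Big(s_Ls_Rw+\frac{A'u-Ad}{\sqrt2}\Big)=w^\sharp .
\end{equation}
We eliminate $u=\sqrt2(c_Rw-R)/s_R$ and $d=\sqrt2(L-c_Lw)/s_L$ and obtain
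\begin{equation}
\hat m\,Q=s_Ls_R\,P,\qquad
\begin{array}{l}
P=w^\sharp+m_c\,(cw-c_LR-c_RL),\\[2pt]
Q=(1-c^2)\,w-c_Rs_L^2R-c_Ls_R^2L .
\end{array}
\label{mhat}
\end{equation}
In particular $[P,Q]=0$. Let $P^0,Q^0$ be the values of $P,Q$ at $w=\omega$.
Because $[\xi,\xi]=0$ and $|\zeta|=1$, the condition takes the form
$k_0+k_+\zeta+k_-\bar\zeta=0$, with
\begin{equation}
k_0=[P^0,Q^0]+(1-c^2)[\xi^\sharp,\xi],\quad
k_+=[(1-c^2)P^0-m_cc\,Q^0,\xi],\quad k_-=[\xi^\sharp,Q^0].
\end{equation}
If
\begin{equation}
|k_+|\ne|k_-|\qquad{\rm and}\qquad Q\ne0,
\label{reg2}
\end{equation}
its only solution is $\zeta=(\bar k_0k_--k_0\bar k_+)/(|k_+|^2-|k_-|^2)$, and
(\ref{mhat}) then gives $\hat m$. A value of $\varphi$ that leads to
$|\zeta|\ne1$ is rejected.

\paragraph{Step 4: the singlets.}
The matrix $\Gamma=1-ww^\dagger-dd^\dagger-uu^\dagger$ is now known. It is the
Gram matrix of $b_1,b_2\in\mathbb C^{n_S}$. Let $r\le\min(n_S,2)$ be its rank.
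After a unitary rotation of the singlets, $b_1$ and $b_2$ are known vectors that
span the first $r$ directions. The higgsino rows (\ref{rows2}) give
$a_d'^{\,T}b_i$ and $a_u'^{\,T}b_i$, hence the first $r$ components of $a_d'$
and $a_u'$. The singlet rows $M_1b_i=m_i\bar b_i+a_d'd_i-a_u'u_i$ then give the
leading $r\times r$ block of $M_1$. This determines a principal block
$\MN^{(r)}$ of size $r+3$.

If $r<n_S$, the diagonal mass of any further singlet can be changed without
affecting the input, so the remaining neutralino spectrum is not fixed. The
$k$-th largest singular value of a submatrix never exceeds that of the full
matrix. Altogether we have shown:

\medskip\noindent
{\bf Result C.} \emph{For any number of singlets, among models satisfying
(\ref{reg1}) and (\ref{reg2}), the masses and the $W$ and $Z$ couplings of the
three light states determine $m_{\ch2}$, $\MC$ and $\MN^{(r)}$, up to field
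redefinitions and at most a twofold ambiguity. There is no ambiguity if the
input comes from a CP-conserving model of this kind. The whole of $\MN$ is
determined, up to the same ambiguity, if and only if $r=n_S$. In every case the
$k$-th largest neutralino mass is at least the $k$-th largest singular value of
$\MN^{(r)}$.}

\medskip
In particular, $r=2$ proves that a fifth neutralino exists, and for $n_S=2$ all
five masses follow.

The $W$ couplings cannot be omitted. Take a model with $r=n_S=2$,
non-degenerate masses and $|M_2|\ne|m_1|,|m_2|$. Vary $\hat m$ slightly in
(\ref{char}), keeping $m_c,\Phi_L,\Phi_R,m_i,d,u$ fixed. The wino row
$M_2w_i-m_i\bar w_i=a_uu_i-a_dd_i$ determines $w$ continuously, so $\Gamma$
stays positive definite. Step~4 then supplies $a'_{u,d}$ and $M_1$.
Orthogonality of $n_1$ and $n_2$ gives $b_1^T(M_1-M_1^T)b_2=0$, so $M_1$ is
symmetric. All these models have the same light masses and the same $Z$
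couplings among the light states, but $m_{\ch2}$ varies over an interval.

Conditions (\ref{reg1}) and (\ref{reg2}) hold at SPS1a, and by continuity also
when a heavy singlino is weakly mixed in. With the signs of $d$ and $u$ in
Table~\ref{tab} reversed, as our phase choice requires, we find
\begin{gather*}
D=0.113,\qquad \det Z=-7.5\times10^{-5},\qquad L^\dagger Z^{-1}R=-160,\\
|k_+|=3.2~{\rm MeV},\qquad |k_-|=1.3~{\rm MeV}.
\end{gather*}
With $s_Ls_R=0.09711$, $P_1=12.124$~GeV and $Q_1=3.111\times10^{-3}$,
eq.~(\ref{mhat}) gives $m_{\ch2}=378.5$~GeV. The small numbers show that this
route involves strong cancellations at SPS1a. It also needs $Z_{11}$, for
instance from $e^+e^-\to\nt1\nt1\gamma$, and the relative phases of the
couplings. Result~C establishes what the light states determine in principle. We
do not claim that the necessary precision can be reached.

\section{Conclusions}

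The prediction of heavy charginos and neutralinos from the light ones does not
depend on the Susy relation between gauge and Yukawa couplings. Gauge invariance
and the field content are enough. With light sleptons, the same three particles
that were used in~\cite{source} determine ten parameters instead of four, in
closed form and with explicit conditions for uniqueness. The Yukawa couplings
become a result of the analysis, so Susy can be tested before the heavy states
are produced at the LC.

The two colliders keep complementary roles. A heavy mass from the LHC replaces
the sensitive LC formula for $\mu$ by a stable one. Charged-current couplings
extend the reconstruction to models without light sleptons and with additional
singlets.

Our results hold at tree level for the most general renormalisable mass
matrices. The logarithmic effects of heavy scalars only change parameters that
we have left free. Loops of the light particles and power-suppressed operators
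are not included, and a fit to data would have to take them into account.

\begin{thebibliography}{99}
\bibitem{source} G.~Moortgat-Pick, hep-ph/0406180.
\bibitem{DKMNP} K.~Desch, J.~Kalinowski, G.~Moortgat-Pick, M.M.~Nojiri and
G.~Polesello, JHEP 0402 (2004) 035, hep-ph/0312069.
\bibitem{KM} J.L.~Kneur and G.~Moultaka, Phys. Rev. D 59 (1999) 015005;
Phys. Rev. D 61 (2000) 095003.
\bibitem{Choi} S.Y.~Choi, A.~Djouadi, M.~Guchait, J.~Kalinowski, H.S.~Song and
P.M.~Zerwas, Eur. Phys. J. C 14 (2000) 535, hep-ph/0002033.
\bibitem{CKMZ} S.Y.~Choi, J.~Kalinowski, G.~Moortgat-Pick and P.M.~Zerwas,
Eur. Phys. J. C 22 (2001) 563, hep-ph/0108117; Addendum, hep-ph/0202039.
\bibitem{Bharucha} A.~Bharucha, J.~Kalinowski, G.~Moortgat-Pick, K.~Rolbiecki
and G.~Weiglein, arXiv:1211.3745.
\bibitem{Baer} H.~Baer et al., Phys. Rev. D 101 (2020) 095026.
\bibitem{NMSSM} G.~Moortgat-Pick, S.~Hesselbach, F.~Franke and H.~Fraas,
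hep-ph/0502036; G.~Moortgat-Pick, S.~Porto and K.~Rolbiecki, arXiv:1406.7701.
\bibitem{oblique} H.-C.~Cheng, J.L.~Feng and N.~Polonsky, hep-ph/9706438;
S.~Kiyoura, M.M.~Nojiri, D.M.~Pierce and Y.~Yamada, hep-ph/9803210.
\bibitem{split} N.~Arkani-Hamed and S.~Dimopoulos, JHEP 0506 (2005) 073;
G.F.~Giudice and A.~Romanino, Nucl. Phys. B 699 (2004) 65.
\bibitem{Kilian} W.~Kilian, T.~Plehn, P.~Richardson and E.~Schmidt,
hep-ph/0408088.
\bibitem{FPMT} J.L.~Feng, M.E.~Peskin, H.~Murayama and X.~Tata,
Phys. Rev. D 52 (1995) 1418.
\bibitem{SPS} B.C.~Allanach et al., Eur. Phys. J. C 25 (2002) 113.
\bibitem{texture} P.H.~Frampton, S.L.~Glashow and D.~Marfatia,
Phys. Lett. B 536 (2002) 79; Z.-z.~Xing, hep-ph/0201151.
\bibitem{HK} H.E.~Haber and G.L.~Kane, Phys. Rept. 117 (1985) 75.
\end{thebibliography}

\end{document}
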